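\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\Sk}{\Sal(\mathcal{A}_{k-1})}
\newcommand{\Ck}{\mathcal{C}_2(k)}
\newcommand{\Ct}{\widetilde{\mathcal{C}}_2(k)}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\id}{\mathrm{id}}

\title{\bfseries From the Little Cubes to the Salvetti Complex\\ by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Tamaki proved that the standard map from the Salvetti complex of the
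 braid arrangement to the space of little $2$-cubes carries the skeletal
 filtration into the gravity filtration, and is an equivariant homotopy
 equivalence on every subquotient. We give a short proof by writing down
 a homotopy inverse. Both homotopies are linear, apart from a rescaling
 of the cubes, and they respect all stages of the filtrations at once.
 Thus the map is an equivalence of filtered spaces. The proof uses only
 the definitions of the two spaces.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a direct proof of Tamaki's theorem
\cite{Tamaki12} comparing the cells of the Salvetti complex with the
gravity filtration on little $2$-cubes.

\subsection{Double Loop Spaces and Gravity}

Let $\Ck$ be the space of $k$ little $2$-cubes \cite{May72}. For a
path-connected space $X$ with nondegenerate base point, Snaith
\cite{Snaith74} split $\Omega^2\Sigma^2X$ stably into the spaces
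$\Ck_+\wedge_{\Sigma_k}X^{\wedge k}$. In \cite{Tamaki94}, Tamaki
introduced the gravity filtration
\[
 \emptyset=F_{-k-1}\Ck\subset F_{-k}\Ck\subset\cdots\subset F_{-1}\Ck=\Ck,
\]
which counts how many stable piles are needed to accommodate the cubes.
It yields a spectral sequence for $h_*(\Omega^2\Sigma^2X)$, for any
homology theory $h_*$. Under a flatness hypothesis, he identified this
with the cobar-type Eilenberg--Moore spectral sequence \cite{Tamaki07}.

\subsection{The Comparison with the Braid Arrangement}

The configuration space $F(\C,k)$ of $k$ distinct points in $\C$ contains
the Salvetti complex $\Sk$ of the braid arrangement \cite{Salvetti87}.
Putting small cubes around the points gives a map
\[
 \varphi_k:\Sk\longrightarrow\Ck .
\]
Write $F_{-s}\Sk$ for the $(k-s)$-skeleton. The main theorem of
\cite{Tamaki12} says that $\varphi_k$ preserves the filtrations and
induces $\Sigma_k$-equivariant homotopy equivalences on their
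subquotients.

The proof given there, the only one we know of, depends on the
computation of $F_{-s}\Ck/F_{-s-1}\Ck$ in \cite{Tamaki07}. One passes to
horizontally decomposable cubes, splits the quotient into a wedge of smash
products, restricts to cubes meeting a common vertical line, fixes their
widths, and arrives at polytopes modulo their boundaries. The resulting
spheres are then matched with Salvetti's cells.

\subsection{Statement of Results}

We avoid computing the subquotients by proving a stronger statement. Call
a map or a homotopy \emph{filtered} if it sends $F_{-s}$ into $F_{-s}$ for
every $s$ (and at every time).

\begin{introtheorem}[Theorem \ref{main}]
 The map $\varphi_k$ is filtered and has a filtered $\Sigma_k$-equivariant
 homotopy inverse $\rho_k$, with both homotopies filtered and equivariant.
 In particular, for every $s$ it induces a $\Sigma_k$-equivariant homotopy
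 equivalence
 \[
  F_{-s}\Sk/F_{-s-1}\Sk\longrightarrow F_{-s}\Ck/F_{-s-1}\Ck .
 \]
\end{introtheorem}

The inverse is easy to describe. Project the centers of the cubes to the
horizontal axis, and cut them into groups at every gap of length at least
$t$. For small $t$ each group is a stable pile, so its members are ordered
by height. Such a row of ordered piles is a vertex of $\Sk$. We define
$\rho_k$ as the average of these vertices over $t$.

Several ingredients have precedents. The closest is the work of Alpert,
Kahle and MacPherson \cite{AKM} on disks in a strip. They cluster points by
horizontal position and order each cluster by height, obtaining an open
cover whose nerve is a subdivided Salvetti complex. They filter by the
size of the largest cluster and apply the nerve theorem. Our pair of linear
homotopies is modeled on the proof of the nerve theorem for convex covers
(see \cite{BKRR}), and the average is the familiar layer-cake formula for
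barycentric coordinates. The centers move inside the cells of Fox and
Neuwirth \cite{FN}, which also underlie the unfiltered retractions of
\cite{BjZ,BlZ}. Shrinking cubes about their centers is a standard device
\cite{May72,Tamaki07}. What we add is the formula for $\rho_k$, at a scale
set by the narrowest cube, and the observation that the linear homotopies
respect gravity.

\bigskip

We describe the Salvetti complex in \S\ref{Salvetti} and the gravity
filtration in \S\ref{Gravity}. The inverse is constructed and the theorem
is proved in \S\ref{Comparison}. Two related filtrations are discussed in
\S\ref{Remarks}.

\section{The Salvetti Complex of the Braid Arrangement}
\label{Salvetti}

Fix $k\ge1$ and put $[k]=\{1,\dots,k\}$. The group $\Sigma_k$ acts on
everything below by permuting the indices. We write points of $\C^k$ as
$z=x+\ii y$ with $x,y\in\R^k$.

A \emph{partition} is a surjection
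$\lambda:[k]\to\{1,\dots,|\lambda|\}$, also regarded as a vector in
$\R^k$. Its fibers are its \emph{blocks}. We write $\lambda\ge\mu$ if
$\lambda$ subdivides $\mu$, that is, if $\mu(i)<\mu(j)$ implies
$\lambda(i)<\lambda(j)$. Partitions label the faces of the braid
arrangement, and permutations label its chambers.

Suppose $y\in\R^k$ is injective on each block of $\lambda$. Let
$\lambda*y$ be the permutation that ranks the pairs $(\lambda(i),y_i)$ in
lexicographic order. It depends only on $\lambda$ and on the order that
$y$ induces on each block. When $y$ is a permutation, this is the usual
product of a face and a chamber. Put
\[
 v(\lambda,y)=p\bigl(\lambda+\ii(\lambda*y-\lambda)\bigr)\in\C^k,
\]
where $p$ subtracts the mean of the coordinates from each coordinate. Since
$0\le(\lambda*y)(i)-\lambda(i)\le k-1$, the coordinates of
$v=v(\lambda,y)$ satisfy
\begin{align}
 \operatorname{Re}(v_j-v_i)&=\lambda(j)-\lambda(i), \label{V1}\\
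 \operatorname{Im}(v_j-v_i)&\ge 1-k, \label{V2}\\
 \operatorname{Im}(v_j-v_i)&\ge 1
 \qquad\text{if $\lambda(i)=\lambda(j)$ and $y_i<y_j$.} \label{V3}
\end{align}

The following is Salvetti's construction \cite{Salvetti87}, in the
coordinates of \cite[\S4]{Tamaki12}.

\begin{definition}
 The complex $\Sk\subset F(\C,k)$ is the union of the simplices with
 vertices
 \[
  v(\lambda_0,\sigma),\dots,v(\lambda_n,\sigma),
 \]
 where $\lambda_0>\cdots>\lambda_n$ is a chain of partitions and $\sigma$
 is a permutation. Let $F_{-s}\Sk$ be the union of those simplices for
 which $|\lambda_n|\ge s$.
\end{definition}

One usually requires $\sigma\ge\lambda_n$. This makes no difference,
because replacing $\sigma$ by $\lambda_n*\sigma$ does not change the
vertices. For fixed $\lambda\le\sigma$, the simplices with
$\lambda_n\ge\lambda$ make up Salvetti's cell $D(\lambda,\sigma)$, of
dimension $k-|\lambda|$. Hence $F_{-s}\Sk$ is the $(k-s)$-skeleton.

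Dropping vertices of weight zero, we can write any $z\in F_{-s}\Sk$ as
\begin{equation}
 z=\sum_{m=0}^n w_m\,v(\lambda_m,\sigma),\qquad
 w_m>0,\quad \sum_{m=0}^n w_m=1,\quad |\lambda_n|\ge s.
 \label{point}
\end{equation}
The partitions in this expression can be read off from the gaps between
the real parts of the coordinates.

\begin{definition}
 A \emph{gap} of $x\in\R^k$ is a bounded component of
 $\R-\{x_1,\dots,x_k\}$. For $t>0$, let $\pi_t(x)$ be the partition
 obtained by cutting at all gaps of length at least $t$, with the blocks
 numbered from left to right.
\end{definition}

\begin{lemma}
 \label{reading}
 Let $z=x+\ii y$ be as in \eqref{point}.
 \begin{enumerate}
  \item We have $\pi_1(x)=\lambda_n$.
  \item For $0<t\le1/k$, the point $v(\pi_t(x),y)$ is defined and is one
	of the vertices $v(\lambda_m,\sigma)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Put $W_m=w_0+\cdots+w_m$ and $W_{-1}=0$. Each $\lambda_m$ is constant on
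 the blocks of $\lambda_0$, and increases by $0$ or $1$ from one block to
 the next. By \eqref{V1}, $x$ is constant on these blocks, and increases
 from one to the next by $W_l$, where $l$ is the last index for which
 $\lambda_l$ separates the two. Therefore
 \[
  \pi_t(x)=\lambda_m\qquad\text{for } W_{m-1}<t\le W_m .
 \]
 Taking $t=1$ proves the first assertion.

 Now let $t\le1/k$, and choose $m$ with $W_{m-1}<t\le W_m$. Suppose that
 $i,j$ lie in one block of $\lambda_m$ and that $\sigma(i)<\sigma(j)$. Apply
 \eqref{V3} to the vertices numbered $m,\dots,n$ and \eqref{V2} to the
 others. This gives
 \[
  y_j-y_i\ge(1-W_{m-1})+(1-k)W_{m-1}=1-kW_{m-1}>0 .
 \]
 So $y$ and $\sigma$ order each block of $\lambda_m$ in the same way, and
 $v(\lambda_m,y)=v(\lambda_m,\sigma)$.
\end{proof}

\section{Little Cubes and the Gravity Filtration}
\label{Gravity}

As in \cite{Tamaki12}, our cubes lie in the whole plane; see Remark
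\ref{box} for cubes in a box. We record the $k$ cubes
\[
 [x_i-a_i,\,x_i+a_i]\times[y_i-b_i,\,y_i+b_i],\qquad i\in[k],
\]
as $c=(z,a,b)$, where $z=x+\ii y$. Let
\[
 \Ct=F(\C,k)\times(0,\infty)^k\times(0,\infty)^k
\]
be the space of cubes with distinct centers, which may overlap. Then
$\Ck\subset\Ct$ is the subspace on which the interiors are pairwise
disjoint.

A collection of cubes is \emph{stable under gravity} if the vertical line
through the center of each one meets the interiors of all the others
\cite[\S2]{Tamaki07}. In coordinates, the definition of the gravity
filtration reads as follows.

\begin{definition}
 Two indices $i,j$ are \emph{apart} in $c\in\Ct$ if
 \[
  |x_i-x_j|\ge\min(a_i,a_j).
 \]
 A subset of $[k]$ is \emph{stable} if no two of its elements are apart.
 Let $g(c)$ be the least number of stable sets into which $[k]$ can be
 divided, and put
 \[
  F_{-s}\Ck=\{c\in\Ck\mid g(c)\ge s\}.
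 \]
\end{definition}

Clearly
\begin{equation}
 g(c')\ge g(c)\quad\text{if every pair apart in $c$ is apart in $c'$.}
 \label{monotone}
\end{equation}
This allows us to remove overlaps at no cost.

\begin{lemma}
 \label{shrink}
 There is an equivariant retraction $N:\Ct\to\Ck$ which preserves centers,
 does not increase radii, and satisfies $g(N(c))\ge g(c)$.
\end{lemma}

\begin{proof}
 Put $N(z,a,b)=(z,\theta a,\theta b)$, where $\theta$ is the minimum of $1$
 and the positive numbers
 \[
  \max\left(\frac{|x_i-x_j|}{a_i+a_j},\frac{|y_i-y_j|}{b_i+b_j}\right),
  \qquad i\ne j .
 \]
 The interiors of cubes $i$ and $j$ are disjoint exactly when this maximum
 is at least $1$. So $N$ is a retraction onto $\Ck$, and \eqref{monotone}
 gives the inequality.
\end{proof}

\begin{definition}
 A \emph{thickening} is a continuous equivariant map $\Sk\to\Ck$ that sends
 $z$ to a family of cubes with centers $z$. Let $\varphi_k$ be any
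 thickening whose horizontal radii are at most $1$.
\end{definition}

For instance, put a unit square around each point and apply $N$. At a
vertex, this gives adjacent columns of stacked unit squares, as in
\cite[\S4]{Tamaki12}. The radii are not specified in that paper, so Theorem
\ref{main} will also cover every other thickening that preserves the
filtrations.

\begin{lemma}
 \label{phi}
 The map $\varphi_k$ is filtered.
\end{lemma}

\begin{proof}
 Let $z=x+\ii y\in F_{-s}\Sk$. By Lemma \ref{reading}(1), $\pi_1(x)$ has at
 least $s$ blocks. Indices in different blocks satisfy $|x_i-x_j|\ge1$, so
 they are apart in $\varphi_k(z)$. Hence $g(\varphi_k(z))\ge s$.
\end{proof}

\section{From the Cubes to the Complex}
\label{Comparison}

For $c=(x+\ii y,a,b)\in\Ck$, put
\[
 \delta=\delta(c)=\frac1k\min(1,a_1,\dots,a_k).
\]

\begin{lemma}
 \label{piles}
 For $0<t\le\delta$, each block of $\pi_t(x)$ is stable, and $y$ is
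 injective on it.
\end{lemma}

\begin{proof}
 Let $i\ne j$ lie in one block. There are at most $k-1$ gaps between $x_i$
 and $x_j$, each shorter than $t$. Thus
 $|x_i-x_j|<k\delta\le\min(a_i,a_j)$, and $i,j$ are not apart. The two
 cubes overlap horizontally and have disjoint interiors, so $y_i\ne y_j$.
\end{proof}

We may therefore make the following definition. The integrand is a step
function of $r\in(0,1]$.

\begin{definition}
 For $c\in\Ck$, define
 \[
  \rho_k(c)=\int_0^1 v\bigl(\pi_{r\delta}(x),y\bigr)\,dr\in\C^k .
 \]
\end{definition}

\begin{example}
 Let $k=2$ and $d=x_2-x_1\ge0$. If $d\ge\delta$, then $\rho_2(c)$ is the
 vertex with $1$ to the left of $2$. If $d<\delta$, one cube lies above the
 other. As $d$ decreases from $\delta$ to $0$, the point $\rho_2(c)$ runs
 along an edge to the vertex with $1$ and $2$ stacked in that order.
\end{example}

\begin{proposition}
 \label{rho}
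 The formula defines a continuous, equivariant, filtered map
 $\rho_k:\Ck\to\Sk$. Writing $\rho_k(c)=x'+\ii y'$, we have:
 \begin{enumerate}
  \item if $x_i<x_j$, then $x'_i<x'_j$;
  \item if $x_i=x_j$ and $y_i<y_j$, then $y'_i<y'_j$;
  \item if $x_i<x_j$ and $i,j$ are apart in $c$, then $x'_j-x'_i\ge1$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 The partitions $\pi_t(x)$, for $0<t\le\delta$, form a chain
 $\lambda_0>\cdots>\lambda_n=\pi_\delta(x)$. The permutation
 $\sigma=\lambda_n*y$ orders each block of each $\lambda_m$ as $y$ does.
 Hence $\rho_k(c)$ is a convex combination of the vertices
 $v(\lambda_m,\sigma)$, and lies in $\Sk$. By Lemma \ref{piles},
 $|\lambda_n|\ge g(c)$, so $\rho_k$ is filtered. Equivariance is clear.

 Fix $c$, and let $r\in(0,1]$ be such that $r\delta(c)$ is none of the
 numbers $|x_i-x_j|$. This excludes finitely many $r$. A small change in
 $c$ then alters neither $\pi_{r\delta}(x)$ nor the order of $y$ on its
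 blocks, so it does not alter the integrand at $r$. The integrand is
 uniformly bounded, and continuity follows by dominated convergence.

 If $x_i<x_j$, then $\pi_t(x)(j)-\pi_t(x)(i)$ is nonnegative for all $t$
 and positive for small $t$. If moreover $i,j$ are apart, it is at least
 $1$ for all $t\le\delta$, by Lemma \ref{piles}. Integrating \eqref{V1}
 gives (1) and (3). If $x_i=x_j$, then $i,j$ share a block for all $t$, and
 integrating \eqref{V3} gives (2).
\end{proof}

\begin{theorem}
 \label{main}
 The composites $\rho_k\varphi_k$ and $\varphi_k\rho_k$ are homotopic to
 the identity maps by filtered $\Sigma_k$-equivariant homotopies.
 Consequently, for every $s$, the map $\varphi_k$ induces a
 $\Sigma_k$-equivariant homotopy equivalence
 \[
  F_{-s}\Sk/F_{-s-1}\Sk\longrightarrow F_{-s}\Ck/F_{-s-1}\Ck .
 \]
 The same holds with $\varphi_k$ replaced by any filtered thickening.
\end{theorem}

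\begin{proof}
 \emph{The composite $\rho_k\varphi_k$.} Write $z\in F_{-s}\Sk$ as in
 \eqref{point}. The cubes $\varphi_k(z)$ have centers $z$, and
 $\delta\le1/k$. By Lemma \ref{reading}(2), $\rho_k\varphi_k(z)$ is an
 average of the vertices $v(\lambda_m,\sigma)$. So the segment
 \[
  (1-u)z+u\,\rho_k\varphi_k(z),\qquad 0\le u\le1,
 \]
 stays in the simplex they span, which lies in $F_{-s}\Sk$. This is the
 first homotopy.

 \emph{The composite $\varphi_k\rho_k$.} Let $c=(z,a,b)\in\Ck$ and
 $\varphi_k\rho_k(c)=(z',a',b')$, so that $z'=\rho_k(c)$. Put
 \[
  c^u=(z^u,a^u,b^u)=(1-u)(z,a,b)+u(z',a',b').
 \]
 By Proposition \ref{rho}(1) and (2), the centers $z^u_i$ are distinct, so
 $c^u\in\Ct$. Suppose $i,j$ are apart in $c$, with $x_i<x_j$. Choose
 $l\in\{i,j\}$ with $x_j-x_i\ge a_l$. Proposition \ref{rho}(3) gives
 $x'_j-x'_i\ge1\ge a'_l$, and hence
 \[
  x^u_j-x^u_i\ge(1-u)a_l+ua'_l=a^u_l .
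 \]
 So $i,j$ are apart in $c^u$. By \eqref{monotone} and Lemma \ref{shrink},
 \[
  g(N(c^u))\ge g(c^u)\ge g(c).
 \]
 Thus $(c,u)\mapsto N(c^u)$ is a filtered homotopy in $\Ck$ from the
 identity to $\varphi_k\rho_k$.

 Both homotopies are equivariant. Being filtered, they descend to every
 subquotient, as do $\varphi_k$ and $\rho_k$.

 Finally, let $\psi$ be any filtered thickening. The first homotopy did not
 use the bound on the radii, so $\rho_k\psi\simeq\id$. Then
 $\psi\simeq\varphi_k\rho_k\psi\simeq\varphi_k$, and so
 $\psi\rho_k\simeq\id$. All these homotopies are filtered and equivariant.
\end{proof}

\begin{remark}
 \label{box}
 The theorem holds equally for cubes inside $[-1,1]^2$, the convention of
 \cite{Tamaki07}. Let $R(c)$ be the largest of the numbers $1$,
 $|x_i|+a_i$ and $|y_i|+b_i$. Dilating the plane by $1-u+u/R(c)$ is an
 equivariant deformation retraction of $\Ck$ onto the cubes in $[-1,1]^2$,
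 and it does not change $g$.
\end{remark}

The description of the $E^1$-term in \cite{Tamaki12} follows at once. Here
$C_*$ denotes cellular chains.

\begin{corollary}
 Let $X$ be path-connected with nondegenerate base point. The gravity
 spectral sequence for $h_*(\Omega^2\Sigma^2X)$ is isomorphic, from $E^1$
 on, to the direct sum of the spectral sequences of the spaces
 $\Sk_+\wedge_{\Sigma_k}X^{\wedge k}$, filtered by the skeleta of $\Sk$. In
 particular,
 \[
  E^1_{-s,t}\cong\bigoplus_{k\ge1}
  C_{k-s}(\Sk)\otimes_{\Sigma_k}\tilde h_{t-k}(X^{\wedge k}),
 \]
 and $d^1$ is induced by the cellular boundary.
\end{corollary}

\begin{proof}
 By its definition \cite[\S2]{Tamaki07}, the gravity spectral sequence is
 the direct sum of the spectral sequences of the filtered spaces
 $\Ck_+\wedge_{\Sigma_k}X^{\wedge k}$. By Theorem \ref{main} and Remark
 \ref{box}, each of these is filtered homotopy equivalent to
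 $\Sk_+\wedge_{\Sigma_k}X^{\wedge k}$, so the exact couples are isomorphic.
 The group $\Sigma_k$ permutes the cells $D(\lambda,\sigma)$ freely, and
 the displayed formula is the usual $E^1$-term for a free
 $\Sigma_k$-complex.
\end{proof}

\section{Concluding Remarks}
\label{Remarks}

The argument of \cite{Tamaki07,Tamaki12} passes through two auxiliary
filtrations of $\Ck$. One counts the vertical lines needed to meet the
interiors of all the cubes. The other counts the collections into which the
cubes can be separated by vertical lines. Our proof applies to both. Change
the meaning of ``apart'' to $|x_i-x_j|\ge a_i+a_j$, and take $\varphi_k$
with horizontal radii at most $1/2$. For the first filtration, $g$ is
defined as before. For the second, $g$ is the number of components of the
graph of pairs that are not apart. In both cases \eqref{monotone}, Lemma
\ref{phi} and the bound $g(c)\le|\pi_\delta(x)|$ hold for the same reasons,
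and the estimate in Theorem \ref{main} becomes
$x^u_j-x^u_i\ge a^u_i+a^u_j$. So one pair of maps compares all three
filtrations with the skeletal one.

The paper \cite{Tamaki12} also constructs spectral sequences for
$\Omega^\ell\Sigma^\ell X$ with $\ell>2$, from the skeleta of higher
Salvetti complexes. That construction does not use the comparison theorem,
and we have not revisited it.

\end{document}
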